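# A characterization of global cusps for first order periodic operators

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $F(u)=u'+f(t,u)$ act on periodic functions. Malta, Saldanha and Tomei proved that $F$ is a global cusp for a class of autonomous nonlinearities with $f'''\ge0$. We give necessary and sufficient conditions, valid for every smooth $f$. The map $F:H^1\to L^2$ is a smooth global cusp if and only if it is proper, its critical set is a regular level of $\int f_x(t,u)\,dt$, and the largest number of pre-images of a point, counted with multiplicity, is three. The changes of variable can be taken smooth in $C^1$ and $C^0$ as well. We also determine explicitly the autonomous $f$ which give a global cusp for every period. The decisive condition is $f'''+\alpha f'\ge0$ for some constant $\alpha$. For odd $f$, the same criterion holds for each single period.

## Introduction

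Let $\mathbb S^1=\mathbb R/\mathbb Z$ and let $f:\mathbb S^1\times\mathbb R\to\mathbb R$ be smooth. The periodic solutions of
$$u'(t)+f(t,u(t))=v(t)$$
are the pre-images of $v$ under
$$F:B^1\to B^0,\qquad F(u)=u'+f(t,u).$$
In the *$H$ case*, $B^1=H^1(\mathbb S^1)$ and $B^0=H^0=L^2(\mathbb S^1)$. In the *$C$ case*, $B^i=C^i(\mathbb S^1)$. We call $F$ a *smooth global cusp* if, for some Banach space $\mathcal Z$, there are diffeomorphisms $\Xi_i:B^i\to\mathcal Z\times\mathbb R^2$ with
$$(\Xi_0\circ F\circ\Xi_1^{-1})(Z,x,y)=(Z,x,y^3+xy).$$

The search for global normal forms grew out of the work of Ambrosetti and Prodi ([AP]). McKean and Scovel ([McKS]) showed that $f=x^2$ gives a global fold and asked about $x^3-x$. Cafagna and Donati ([CD]) counted solutions for similar nonlinearities, and Church and Timourian ([CT]) studied global cusps up to homeomorphism.

The question was answered by Malta, Saldanha and Tomei ([MST1], Theorem 5.1; see also the survey [ST]). They assume that $f$ is autonomous and proper, that $f'''\ge0$ has isolated zeros, and that $f'$ changes sign. Their proof also uses $f(\pm\infty)=\pm\infty$, which is needed to exclude folds such as $e^x-x$. They obtain the cusp normal form by diffeomorphisms in the $H$ case and by homeomorphisms in the $C$ case. The later smooth techniques of [BST] do not cover spaces of type $C^r$ either.

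Our main result, Theorem 3.1, replaces these hypotheses by conditions which are necessary and sufficient. It allows $f$ to depend on $t$, and it produces diffeomorphisms in both cases. Corollary 4.2 deduces the non-autonomous version of the theorem of [MST1].

The proof has three ingredients. First, the set of cusp points is contractible also for non-autonomous $f$ (Theorem 1.1). We show this with a weighted form of the rapid alternation of functions used in [MST2]. Second, $F$ is induced from the planar cusp by a map $B^0\to\mathbb R^2$, which we straighten in Lemma 2.1. This replaces the fibre by fibre construction of [MST1], which cannot reach all global cusps (see Section 6). Third, the change of variable in $L^2$ can be chosen to move each function by a trigonometric polynomial (Lemma 2.2), and this settles the $C$ case.

Theorem 5.1 characterizes, by elementary conditions on $f$, the autonomous nonlinearities which give a smooth global cusp for every period. The hypothesis $f'''\ge0$ becomes $f'''+\alpha f'\ge0$. Sufficiency extends the classical bound of three solutions ([Li], [Ll], [SA]). A multiple of $f'$ was already used by Berkolaiko and Grinfeld ([BG]) to find the sign of a bifurcation coefficient in a particular equation. Necessity rests on Theorem 4.3, which uses control theory to produce arbitrarily many solutions. For a single period and a general non-odd $f$, Theorem 3.1 remains exact, but we do not reduce it to a pointwise condition.

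Section 6 contains examples with sharp thresholds. For instance, $u'+u-\beta\tanh u$ is a smooth global cusp exactly when $1<\beta\le3/2$.

## 1. The return map and the critical strata

Subscripts on $f$ denote partial derivatives, and integrals without limits are over $[0,1]$.

For $u\in H^1([0,1])$, not necessarily periodic, put $v=u'+f(t,u)$ and $c=u(0)$. By the theory of the initial value problem, $u\mapsto(v,c)$ is a diffeomorphism onto an open subset of $H^0\times\mathbb R$. On this set we define the return map $\rho_v(c)=u(1)$ and
$$d(v,c)=c-\rho_v(c).$$
As a function of $u$, $d$ is a non-zero linear functional, so $0$ is a regular value. We identify $H^1$ with the hypersurface $\Gamma=\{d=0\}$ and $F$ with the projection $(v,c)\mapsto v$. Since $u'=v-f(t,u)$, this also identifies $C^1$ diffeomorphically with $\Gamma\cap(C^0\times\mathbb R)$.

The *multiplicity* of $u\in H^1$ is the order of the zero of $d(F(u),\cdot)$ at $u(0)$. Let $m(v)\le\infty$ be the sum of the multiplicities of the pre-images of $v$. Let $S_k$ be the set of points of multiplicity greater than $k$, so that $S_1$ is the critical set. Set
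$$w(t)=w_u(t)=\exp\Big(-\int_0^tf_x(s,u(s))\,ds\Big),$$
$$\Sigma_1(u)=\int f_x(t,u),\qquad \Sigma_2(u)=\int f_{xx}(t,u)\,w,\qquad \Sigma_3(u)=\int f_{xxx}(t,u)\,w^2 .$$
Since $\partial u/\partial c=w$, differentiation gives the standard formulae (compare [Ll], [MST1])
$$\log\rho_v'=-\Sigma_1,\qquad D\Sigma_1\cdot w=\Sigma_2,\qquad D\Sigma_2\cdot w=\Sigma_3-\tfrac12\Sigma_2^2 .\tag{1}$$
Hence $S_k=\{\Sigma_1=\dots=\Sigma_k=0\}$ for $k\le3$. For the Schwarzian derivative $\operatorname{Sch}\rho=(\log\rho')''-\frac12((\log\rho')')^2$, and for $j=1,2$, we also have
$$\operatorname{Sch}\rho_v=-\Sigma_3,\qquad \int f_x(t,u)\,w^j=\frac{1-(\rho_v')^j}{j}.\tag{2}$$

**Theorem 1.1:** *Let $X\subseteq H^1$ be an open set containing $C^1$, and let $k=1$ or $2$. Assume that $S=S_k\cap X$ is non-empty and that $D\Sigma_1,\dots,D\Sigma_k$ are independent at each of its points. Then $S$ is contractible.*

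**Proof:** Let $g=f_x$ if $k=1$ and $g=(f_x,f_{xx})$ if $k=2$. Put $G(u)=\int g(t,u)w_u$. The first coordinate of $G$ is $1-e^{-\Sigma_1}$, so $S$ is a regular level of $G$ in $X$. By [P], it suffices to contract every continuous family $u_a\in S$, where $a$ ranges over a sphere of dimension $\ge0$. Let $R=1+\max_a\|u_a\|_\infty$.

*There are $\delta>0$ and points $r_a(u)\in S_k$, defined for $u\in H^1$ with $\|u\|_\infty\le R$ and $\|u-u_a\|_{L^1}\le\delta$, and continuous in $(a,u)$, such that $r_a(u)-u$ is a trigonometric polynomial which vanishes if $u\in S_k$.*

By density and a partition of unity in $a$, choose linear maps $E_a$ from $\mathbb R^k$ to a fixed finite dimensional space of trigonometric polynomials, continuous in $a$, with $DG(u_a)E_a=I$. On uniformly bounded sets, $G(u)$ and $DG(u)E_a$ are Lipschitz in $u$ for the $L^1$ norm. Hence, for small $\delta$, the map $q\mapsto q-G(u+E_aq)$ is a contraction of a fixed small ball about $0$. Set $r_a(u)=u+E_aq$, where $q$ is the fixed point. □

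Mollifying $u_a$ and applying $r_a$ is a homotopy within $S$. We may therefore assume that $u_a\in C^1$, and we choose $R,\delta,r_a$ anew for this family. Fix a parameter $b$. The inverse function theorem gives a smooth family $z_p\in C^1$, for $p$ in a small closed ball about $0\in\mathbb R^k$, with
$$z_0=u_b,\qquad G(z_p)=p,\qquad\|z_p\|_\infty\le R,\qquad\|z_p-z_0\|_{L^1}<\delta/2.$$
For $0<s<1$, define
$$W=(1-s)w_{u_a}+sw_{z_p},\qquad\theta=sw_{z_p}/W .$$
Then $W(0)=1$ and
$$-\frac{W'}W=(1-\theta)f_x(t,u_a)+\theta f_x(t,z_p),\qquad\int\big[(1-\theta)g(t,u_a)+\theta g(t,z_p)\big]W=sp.\tag{3}$$
Choose $s_0\in(0,1/2)$ so small that, for all $t,a,p$, we have $2R\theta<\delta/2$ at $s=s_0$ and $2R(1-\theta)<\delta/2$ at $s=1-s_0$. From now on $s\in[s_0,1-s_0]$, so $\theta$ stays away from $0$ and $1$.

Let $\eta$ be a smooth monotone function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\epsilon>0$ put
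$$\chi(\tau,\theta)=\eta(\tau/\epsilon)-\eta((\tau-\theta)/\epsilon),\qquad0\le\tau\le1.$$
Its periodic extension in $\tau$ is smooth, takes values in $[0,1]$ and has mean $\theta$. For a positive integer $n$, define $U=U_{a,s,p}\in C^1$ by
$$U(t)=u_a(t)+\chi(nt,\theta(t))\,(z_p(t)-u_a(t)).$$

*For $\epsilon$ small and then $n$ large, $G(U)-sp$ and its $p$-derivative are as small as we wish, uniformly in $a,s,p$.*

The mean in $\tau$ of $g(t,u_a+\chi(\tau,\theta)(z_p-u_a))$ is
$$(1-\theta)g(t,u_a)+\theta g(t,z_p)+\epsilon e.$$
Here $e$ comes from the two transition intervals and depends on neither $\epsilon$ nor $\theta$. Both $e$ and $\partial_pe$ are bounded.

If $A(t,\tau)$ is continuous and periodic in $\tau$, then $\int_0^tA(\sigma,n\sigma)\,d\sigma$ converges to the integral of its mean. The convergence is uniform in $t$ and in compact sets of parameters. Apply this to the first coordinate of $g$ and to its $p$-derivative. By (3), as $n\to\infty$, $w_U$ and $\partial_pw_U$ converge uniformly to limits within $O(\epsilon)$ of $W$ and $\partial_pW$. Apply it again to the integrals for $G(U)$ and $\partial_pG(U)$, with these limits inserted. The second identity in (3) gives the claim. □

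Thus $p\mapsto p-G(U)/s$ is a contraction of the ball. Its fixed point depends continuously on $(a,s)$ and gives a homotopy $U_{a,s}\in S$ with $\|U_{a,s}\|_\infty\le R$. For large $n$, the choice of $s_0$ gives
$$\|U_{a,s_0}-u_a\|_{L^1}<\delta,\qquad\|U_{a,1-s_0}-u_b\|_{L^1}<\delta .$$
The segments joining these pairs, corrected by $r_a$ and $r_b$ respectively, complete a homotopy in $S$ from the family $u_a$ to the point $u_b$. ∎

## 2. Changes of variable

Hilbert manifolds are understood to be smooth, metrizable, separable and infinite dimensional, with model $\mathbb H$. We use two known facts.

- A contractible Hilbert manifold is diffeomorphic to $\mathbb H$ ([BK], [EE]).
- A closed contractible smooth hypersurface of $\mathbb H$ is taken to a hyperplane by a diffeomorphism of $\mathbb H$ ([MST1], Lemma 5.3; see also [BST]).

Recall also that bounded smooth time dependent vector fields on $\mathbb H$ have global flows.

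The equation $y^3+\xi y=\zeta$ has a multiple root exactly when $(\xi,\zeta)$ lies on
$$\Delta=\{(-3y^2,-2y^3):y\in\mathbb R\}.$$
We divide the plane into five *strata*: the origin, the two branches of $\Delta\setminus\{0\}$, and the two components of $\mathbb R^2\setminus\Delta$.

**Lemma 2.1:** *Let $Y$ be a contractible Hilbert manifold and let $P:Y\to\mathbb R^2$ be smooth and transversal to all strata. Assume that $N=P^{-1}(\Delta)$ and $M=P^{-1}(0)$ are non-empty and contractible. Then there is a diffeomorphism $(Z,P_*):Y\to\mathbb H\times\mathbb R^2$ such that $P_*=P$ near $M$ and, for every $v$, the points $P_*(v)$ and $P(v)$ lie in the same stratum.*

**Proof:** In the coordinates $(\xi,\zeta)=(\sigma^2\cos\vartheta,\sigma^3\sin\vartheta)$, the branches of $\Delta$ are two rays of constant $\vartheta$. Reparametrizing the angle gives a homeomorphism $\kappa$ of the plane which fixes $0$, is a diffeomorphism away from $0$, and takes $\Delta$ to $\{0\}\times\mathbb R$. Put $Q=(Q_1,Q_2)=\kappa\circ P$.

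Let $r$ be a smooth retraction of a neighbourhood of $M$ onto $M$. Then $(r,P)$ is a local diffeomorphism into $M\times\mathbb R^2$ at each point of $M$. Give $Y$ a second smooth structure $Y'$, by keeping the old charts on $Y\setminus M$ and using $T=(r,Q)$ as a chart near each point of $M$. On $Y'$ the maps $r$ and $Q$ are smooth, and $N=Q_1^{-1}(0)$ and $M=Q^{-1}(0)$ are regular levels. By the first fact above and two applications of the second, we may identify
$$(Y',N,M)=(\mathbb H\times\mathbb R^2,\ \mathbb H\times\{0\}\times\mathbb R,\ \mathbb H\times\{(0,0)\}).$$

Now $T$ fixes $M$ and takes points of $N$ into $N$. Along $M$, the derivative $DT$ is therefore block triangular, with diagonal entries $I$, $\partial_1Q_1$, $\partial_2Q_2$. The last two never vanish and $M$ is connected, so after reflecting coordinates we may assume them positive.

Put $T_s=(1-s)\,\mathrm{id}+sT$ for $s\in[0,1]$. On a neighbourhood of $M$, all the $DT_s$ are invertible and the fields
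$$V_s=-(DT_s)^{-1}(T-\mathrm{id})$$
have norm at most $1$. They vanish on $M$ and are tangent to $N$. Multiply them by a cut-off function supported in this neighbourhood and equal to $1$ near $M$, and let $\psi_s$ be the resulting flow. It preserves $N$ and fixes $M$. Near $M$, the map $T_s\circ\psi_s$ does not depend on $s$, so $\psi_1^{-1}=T$ there.

Set $(Z,P_*)=(\mathrm{id}\times\kappa^{-1})\circ\psi_1^{-1}$. This bijection equals $(r,P)$ near $M$ and is a local diffeomorphism off $M$. Hence it is a diffeomorphism for the original structure of $Y$. Also $P_*^{-1}(\Delta)=N$ and $P_*^{-1}(0)=M$. The pre-image under $P_*$ of any other stratum is connected, so $P$ takes it into a single stratum. This pre-image accumulates at $M$, near which $P=P_*$, so the two strata coincide. ∎

The next proof uses maps which differ from the identity by a map of locally finite rank, as in the layer structures of [ET]. Let
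$$\ell:H^0\to\mathbb R^2,\qquad\ell(v)=\Big(\int v,\int v\cos2\pi t\Big).$$

**Lemma 2.2:** *Let $Y\subseteq H^0$ be an open set containing $C^0$ and let $(Z,P_*):Y\to\mathbb H\times\mathbb R^2$ be a diffeomorphism. Then there is a diffeomorphism $\Xi:Y\to H^0$ with $\ell\circ\Xi=P_*$ which restricts to a diffeomorphism of the Banach space $C^0$ onto itself.*

**Proof:** Identify $\mathbb H\times\mathbb R^2$ linearly with $H^0$, so that the second projection becomes $\ell$. The inverse of $(Z,P_*)$ is then a diffeomorphism $\Phi:H^0\to Y$ with $P_*\circ\Phi=\ell$.

There is a smooth family of local diffeomorphisms $\Phi_s:H^0\to H^0$ with $\Phi_0=\mathrm{id}$ and $\Phi_1=\Phi$. Indeed, first join $I$ to $D\Phi(0)$ in the group of invertible operators, which is connected ([Ku]). Then follow the family $s\Phi(0)+(\Phi(sv)-\Phi(0))/s$, and reparametrize to smooth the junction.

We seek a smooth map $e(s,v)$, taking values locally in finite dimensional spaces of trigonometric polynomials, such that
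$$V_s(v)=D\Phi_s(v)^{-1}\big(e(s,v)-\partial_s\Phi_s(v)\big)\quad\text{satisfies}\quad\ell(V_s)=0,\quad\|V_s\|<1 .$$
At a given point $(s,v)$, density gives a plane of trigonometric polynomials on which $\ell\circ D\Phi_s(v)^{-1}$ is invertible. Take a trigonometric polynomial very close to $\partial_s\Phi_s(v)$, and add the small element of that plane which makes $\ell(V_s)=0$. This correction varies smoothly, so it solves the problem near $(s,v)$. The conditions are convex in $e$, and a locally finite partition of unity gives a global solution.

The flow $\psi_s$ of $V_s$ is global and preserves $\ell$. Moreover,
$$\Phi(\psi_1(v))=v+K(v),\qquad K(v)=\int_0^1e(s,\psi_s(v))\,ds .$$
Each trajectory is compact, so $K$ also takes values locally in finite dimensional spaces of trigonometric polynomials. In particular $K:H^0\to C^0$ is smooth. Put $\Xi=(\Phi\circ\psi_1)^{-1}$. Then $\ell\circ\Xi=P_*$, and both $\Xi^{-1}=\mathrm{id}+K$ and $\Xi=\mathrm{id}-K\circ\Xi$ restrict to smooth maps of $C^0$ to itself. ∎

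## 3. Global cusps

**Theorem 3.1:** *Let $f:\mathbb S^1\times\mathbb R\to\mathbb R$ be smooth and assume that $F:H^1\to H^0$ is proper. In either the $H$ or the $C$ case, $F:B^1\to B^0$ is a smooth global cusp if and only if*

(a) *$0$ is a regular value of $\Sigma_1:B^1\to\mathbb R$;*

(b) *$\max_{v\in B^0}m(v)=3$.*

Global cusps are proper, so in the $H$ case this covers all smooth $f$. In the $C$ case, properness on $H^1$ is an assumption. It holds whenever $f$ is proper ([MST1], Proposition 1.4). Condition (a) says that $f_{xx}$ does not vanish identically along the graph of a critical point.

We need the preparation theorem with a Banach parameter ([Mi]). It states that if $d(v_0,\cdot)$ has a zero of finite order $k$ at $c_0$, then near $(v_0,c_0)$ the function $d$ is a non-vanishing smooth function times a monic polynomial of degree $k$ in $c$. This polynomial has coefficients smooth in $v$ and equals $(c-c_0)^k$ at $v_0$.

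**Proof:** *The conditions are necessary.* Both hold for the normal form, with $y^3+xy-z$ in the role of $d$. It suffices to restate them invariantly.

The multiplicity of $u$ is the supremum of the orders of vanishing of $F(\gamma(s))-F(u)$, over smooth curves with $\gamma(0)=u$ and $\gamma'(0)\ne0$. This is clear at regular points. Suppose that $\gamma=(v(s),c(s))$ and $v(s)-v(0)=O(s^n)$ with $n\ge2$. Then $c'(0)\neq0$ and $d(v(0),c(s))=O(s^n)$, so the multiplicity is at least $n$. Conversely, at a critical point choose $h\in B^0$ with $D_vd\cdot h\ne0$. The solution $b(c)$ of $d(v+bh,c)=0$ vanishes to the same order as $d(v,\cdot)$.

At a critical point, $\ker DF$ is spanned by $w$ and $\operatorname{im}DF=\{v:\int v/w=0\}$. Also $\int D^2F(w,h)/w=D\Sigma_1\cdot h$. Thus (a) says that $D^2F(w,h)\notin\operatorname{im}DF$ for some $h$. This property is invariant under diffeomorphisms. □

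Assume now (a) and (b). Let $Y$ be the set of $v\in H^0$ such that $m(v)\le3$ and $v$ has no pre-image at which both $\Sigma_1$ and $D\Sigma_1$ vanish. Let $X=F^{-1}(Y)\subseteq H^1$. Then $Y\supseteq B^0$ and $X\supseteq B^1$.

*The sets $X$ and $Y$ are open and contractible, and $m$ takes only the values $1$ and $3$ on $Y$.*

Let $v_0\in Y$. By properness, for $v$ near $v_0$ all zeros of $d(v,\cdot)$ are near zeros of $d(v_0,\cdot)$. Multiply the polynomials given by the preparation theorem at the latter. Over a neighbourhood of $v_0$ we get a monic polynomial of degree $m(v_0)$ whose zero set is $\Gamma$ and which, near each point of $\Gamma$, is a non-vanishing smooth multiple of $d$. Hence $m(v)\le m(v_0)$ and $m(v)\equiv m(v_0)\pmod 2$ for $v$ near $v_0$.

Since proper maps are closed, the second condition defining $Y$ is also open. Convolution with the Poisson kernel deforms $X$ and $Y$ within themselves onto the line of constants. So both are contractible. The parity of $m$ is then constant on $Y$, and it is odd by (b). □

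*There is a smooth map $P=(\xi,\zeta):Y\to\mathbb R^2$, transversal to all strata, such that $F:X\to Y$ is identified with the projection of*
$$\Gamma_P=\{(v,y)\in Y\times\mathbb R:\ y^3+\xi(v)y=\zeta(v)\}.$$

Multiply the local polynomials of degree one by $c^2+1$, so that all are monic cubics. Combine them by a partition of unity on $Y$ into a monic cubic $p(v,c)$. Where $m(v)=3$, the local cubics coincide. Where $m(v)=1$, they are the same linear factor times positive quadratics. In both situations they differ by positive factors. Hence $p$ also has zero set $\Gamma$ over $Y$, and is a non-vanishing smooth multiple of $d$ near each point of it. A translation $y=c+\text{const}(v)$ gives $p=y^3+\xi y-\zeta$.

At a multiple root $y$, regularity of the level $p=0$ gives $yD\xi-D\zeta\ne0$. For $y\ne0$ this is transversality to $\Delta$, whose tangent direction is $(1,y)$. For $y=0$ it gives $D\zeta\ne0$, and the tangent space of $\Gamma_P$ is $\ker D\zeta\times\mathbb R$. On $\Gamma_P$, the function $\partial_yp=3y^2+\xi$ is a non-vanishing multiple of $\partial_cd=1-e^{-\Sigma_1}$. By the definition of $Y$, its differential at this point is not zero. So $D\xi\ne0$ on $\ker D\zeta$, and $0$ is a regular value of $P$. □

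*The sets $N=P^{-1}(\Delta)$ and $M=P^{-1}(0)$ are non-empty and contractible.*

The multiple root is $-(\zeta/2)^{1/3}$, so $F$ maps $S_1\cap X$ and $S_2\cap X$ homeomorphically onto $N$ and $M$. On $S_1\cap X$ we have $D\Sigma_1\ne0$. On $S_2\cap X$ we have $\Sigma_3\neq0$, so (1) gives $D\Sigma_1\cdot w=0\ne D\Sigma_2\cdot w$. By Theorem 1.1, it remains only to show that $M\neq\emptyset$.

Suppose that $M$ is empty. Then $y$ does not vanish on $S_1\cap X$, which is connected or empty. Say $y>0$ there; the other sign is symmetric. A double root $y$ is accompanied by the root $-2y$, so the smallest real root is always simple. It is therefore continuous in $v$, and its graph is open and closed in the connected space $\Gamma_P$. This gives $m\equiv1$, contradicting (b). □

Let $(Z,P_*)$, with $P_*=(\xi_*,\zeta_*)$, be given by Lemma 2.1.

*Matching the distinct real roots in increasing order defines a diffeomorphism $\Gamma_P\to\Gamma_{P_*}$, $(v,y)\mapsto(v,y_*)$.*

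The points $P(v)$ and $P_*(v)$ lie in the same stratum, so the matching is a bijection and preserves multiplicities. It is the identity over a neighbourhood of $M$. At simple roots it is smooth by the implicit function theorem.

Near a double root, the two cubics have smooth quadratic factors $(y-b)^2-\delta$ and $(y_*-b_*)^2-\delta_*$. The functions $\delta$ and $\delta_*$ of $v$ have the same sign, and by transversality both have non-zero differential on $N$. Hence $\delta_*=e^2\delta$ with $e$ smooth and positive. The matching is $y_*=b_*+e\,(y-b)$, which is smooth. The same arguments apply to the inverse. □

Writing $v=F(u)$, define
$$\Xi_0(v)=(Z(v),\xi_*(v),\zeta_*(v)),\qquad\Xi_1(u)=(Z(v),\xi_*(v),y_*(u)).$$
Since $\Gamma_{P_*}$ is the graph $\zeta_*=y_*^3+\xi_*y_*$, these are diffeomorphisms of $Y$ and $X$ onto $\mathbb H\times\mathbb R^2$. They bring $F$ to normal form, which proves the $H$ case.

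For the $C$ case, replace $Z$ by $\Pi\circ\Xi$, where $\Xi$ comes from Lemma 2.2 and $\Pi$ is the orthogonal projection onto $\ker\ell$. Let $\mathcal Z=C^0\cap\ker\ell$. Then $\Xi_0$ restricts to a diffeomorphism $C^0\to\mathcal Z\times\mathbb R^2$. As $F^{-1}(C^0)=C^1$, the map $\Xi_1$ restricts to a smooth bijection $C^1\to\mathcal Z\times\mathbb R^2$. Its inverse $u$ is smooth as a map into $H^1$, and $v=\Xi_0^{-1}(Z,x,y^3+xy)$ is smooth as a map into $C^0$. By $u'=v-f(t,u)$, the inverse is smooth into $C^1$. ∎

**Remark:** A smooth global cusp in the $H$ case is also one in the $C$ case, by the last paragraph of the proof.

## 4. Counting solutions

We first give a way of checking condition (b). For $\alpha=0$ the argument is classical.

**Proposition 4.1:** *Assume that $f_{xxx}+\alpha f_x\ge0$ for a constant $\alpha$. If $\alpha>0$, assume also that $f(t,x+L)>f(t,x)$ whenever $L\ge2\pi/\sqrt\alpha$. If $m(v)>3$, then $v$ has a pre-image $u\in S_3$, and $f_{xxx}+\alpha f_x$ vanishes along the graph of $u$.*

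**Proof:** Choose fixed points $a\le b$ of $\rho=\rho_v$ such that $[a,b]$ contains at least four fixed points, counted with multiplicity. If $a=b$, we have a point of $S_3$. Suppose that $a<b$.

The difference $L$ of the two periodic solutions is $C^1$, and at its maximum $f$ takes equal values on both solutions. So $b-a<2\pi/\sqrt\alpha$ if $\alpha>0$. For every $\alpha$ there is thus a function $\varphi$ on $[a,b]$ with $\varphi'>0$ and $\operatorname{Sch}\varphi=\alpha/2$. Namely, with $k=\sqrt{|\alpha|}$, take $e^{kx}$, $x$ or $\tan\big(\frac k2(x-\frac{a+b}2)\big)$, according as $\alpha$ is negative, zero or positive. For $g=\varphi\circ\rho\circ\varphi^{-1}$, the chain rule and (2) give
$$(\operatorname{Sch}g\circ\varphi)\,\varphi'^2=\operatorname{Sch}\rho+\frac\alpha2(\rho'^2-1)=-\int(f_{xxx}+\alpha f_x)\,w^2\le0 .$$
Hence $q=(g')^{-1/2}$, which satisfies $q''=-\frac12(\operatorname{Sch}g)\,q$, is convex. By Rolle's theorem, $q-1$ has at least three zeros with multiplicity. A convex function which takes a negative value has at most two zeros, both simple. Thus $q\ge1$, that is, $g'\le1$. Since $g$ fixes both endpoints, it is the identity, and again we have a point of $S_3$.

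At such a point, (2) gives $\int(f_{xxx}+\alpha f_x)w^2=0$, so the integrand vanishes. ∎

Suppose that $f(t,x)\to\pm\infty$ as $x\to\pm\infty$, uniformly in $t$. For $v\in C^0$ and $R$ large, $\rho_v$ maps $[-R,R]$ into its interior, so
$$d(v,-R)<0<d(v,R).\tag{4}$$

**Corollary 4.2:** *Let $f(t,x)\to\pm\infty$ as $x\to\pm\infty$, uniformly in $t$. Assume that $f_{xxx}\ge0$ and that $f_{xxx}$ does not vanish identically on the graph of any continuous periodic function. Then, in either case, $F$ is a smooth global cusp if and only if*
$$\int\inf_xf_x(t,x)\,dt<0.$$

**Proof:** The operator is proper, and $m\le3$ by Proposition 4.1. Approximation by step functions shows that the integral is the infimum of the convex functional $\Sigma_1$ on $B^1$.

If this infimum is negative, then $0$ is a regular value. Take $u\in C^1$ with $\Sigma_1(u)<0$. Then $d(F(u),\cdot)$ has negative derivative at its zero $u(0)$, and (4) gives two more zeros. So Theorem 3.1 applies. If the infimum is non-negative, then either $F$ has no critical points or (a) fails. ∎

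For $f=a_3(t)x^3+a_2(t)x^2+a_1(t)x$ with $a_3>0$, the condition reads $\int\big(a_1-a_2^2/(3a_3)\big)<0$. Such cubics are mentioned in the introduction of [MST1], but the cusp theorem proved there is autonomous.

From now on $f$ is autonomous, and $F_\lambda(u)=u'+\lambda f(u)$ for $\lambda>0$. Up to rescaling time, this is $u'+f(u)$ acting on functions of period $\lambda$.

We need two results from control theory. Let $\mathcal X$ be a subset which generates the Lie algebra of a connected solvable Lie group $J$.

- If $\mathcal X$ lies in no closed half-space bounded by a subalgebra, then every element of $J$ is a product of elements $\exp(\tau_iX_i)$ with $X_i\in\mathcal X$ and $\tau_i\ge0$ (Lawson, [La]; see also [Sa]).
- For suitable $X_i\in\mathcal X$, the map $(\tau_i)\mapsto\prod\exp(\tau_iX_i)$ is a submersion at some point with all $\tau_i>0$ (Krener, [Kr]).

**Theorem 4.3:** *Assume that $f'$ takes both signs, and that so do $f''+\alpha f'$ and $f'''+\alpha f'$ for every $\alpha\in\mathbb R$. Then for each $n$ there are $\lambda>0$ and a smooth $v$ with at least $n$ pre-images under $F_\lambda$.*

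**Proof:** Take $n\ge3$. Let $J$ be the connected solvable group of $n$-jets of increasing local diffeomorphisms of $(\mathbb R,0)$. Its Lie algebra has the basis $e_i=y^{i+1}\partial_y$, $0\le i<n$. Up to a global sign convention, $[e_i,e_j]=(j-i)e_{i+j}$, where $e_i=0$ for $i\geq n$. Let $\mathcal X$ consist of the jets of the fields
$$X_a=-(f(a+y)-f(a))\,\partial_y,\qquad a\in\mathbb R.$$
Their coordinates are $e_i^*(X_a)=-f^{(i+1)}(a)/(i+1)!$.

Let $\mathfrak h$ be a proper subalgebra. Its image modulo $\langle e_3,e_4,\dots\rangle$ is also proper. Otherwise $\mathfrak h$ would contain elements with leading terms $e_0,e_1,e_2$, and brackets would produce all other leading terms. The image either lies in $\langle e_1,e_2\rangle$ or contains an element with leading term $e_0$. In the second case it meets $\langle e_1,e_2\rangle$ in a proper subspace invariant under $\operatorname{diag}(1,2)$, hence contained in $\langle e_1\rangle$ or $\langle e_2\rangle$. Therefore $\mathfrak h$ is annihilated by a functional of one of the forms
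$$e_0^*,\qquad e_1^*+\alpha e_0^*,\qquad e_2^*+\alpha e_0^*.$$
By hypothesis, each of these takes both signs on $\mathcal X$. So $\mathcal X$ generates the Lie algebra and lies in no half-space bounded by a subalgebra.

Multiply Krener's family by a suitable fixed product, given by Lawson's theorem. We obtain a compact family $R_\tau$ of compositions of forward flows of fields $X_a$, whose jets cover a neighbourhood of $y+y^n$. For small $\epsilon>0$ we can thus choose $\tau$ with
$$R_\tau(y)-y=\prod_{j=0}^{n-1}(y-j\epsilon)+O(|y|^{n+1}),$$
where the remainder is uniform in $\epsilon$. For small $\epsilon$, this function alternates in sign at the $n+1$ points $(j-\frac12)\epsilon$, $0\le j\le n$.

Now $R_\tau$ is the time one map of
$$y'=-\lambda\big(f(u(t)+y)-f(u(t))\big),$$
where $\lambda$ is the total flow time and $u$ is a step function. The signs persist when $u$ is replaced by a close enough periodic mollification. The equation then has at least $n$ periodic solutions $y$, and each satisfies $F_\lambda(u+y)=F_\lambda(u)$. ∎

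## 5. The autonomous case

**Theorem 5.1:** *Let $f:\mathbb R\to\mathbb R$ be smooth. In either the $H$ or the $C$ case, $F_\lambda$ is a smooth global cusp for every $\lambda>0$ if and only if, after replacing $f$ by $-f$ if necessary, the following hold.*

(i) *We have $f(\pm\infty)=\pm\infty$. The function $f'$ has zeros, all simple. No value is taken by $f$ more than three times, counted with multiplicity.*

(ii) *For some $\alpha\in\mathbb R$ we have $f'''+\alpha f'\ge0$. If $\alpha>0$, this function does not vanish identically on any interval of length greater than $\pi/\sqrt\alpha$.*

*If $f$ is odd, these conditions hold as soon as one $F_\lambda$ is a smooth global cusp.*

The nonlinearities of [MST1] have $\alpha=0$, and no assumption on the zeros of $f'''$ is needed for them.

**Proof:** Reversing time exchanges $f$ and $-f$, so the sign is immaterial.

*The conditions are sufficient.* They are invariant under positive multiples, so take $\lambda=1$. The operator is proper. If $\Sigma_1(u)=0$ and $f''(u(t))\equiv0$, then $f'$ and $f''$ both vanish on the range of $u$, contrary to (i). So $0$ is a regular value of $\Sigma_1$. Since $f$ is not monotone, some constant has three constant pre-images. By Theorem 3.1, it remains to prove $m\le3$.

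Suppose that $\alpha=k^2$ with $k>0$, and put $T=2\pi/k$. Two integrations by parts give
$$k^2\big(f(x+T)-f(x)\big)=\int_x^{x+T}\big(1-\cos k(s-x)\big)(f'''+\alpha f')(s)\,ds>0 .$$
We claim that $f(b)>f(a)$ whenever $b-a\ge T$. If not, after increasing $b$ we may assume that $f(a)=f(b)$ and $b-a>T$. Since $f(a+T)>f(a)>f(b-T)$, the value $f(a)$ is also taken at some $e\in(a,b)$. By (i), the roots $a,e,b$ are simple and there are no others. So $f>f(a)$ on $(a,e)$ and $f<f(a)$ on $(e,b)$. There is an $x\in(a,e)$ with $x+T\in(e,b)$, and it contradicts the displayed inequality.

Thus Proposition 4.1 applies, whatever the sign of $\alpha$. If $m(v)>3$ for some $v$, there is $u\in S_2$ such that $g=f'$ solves $g''+\alpha g=0$ on the range $I$ of $u$. We have
$$\int g(u)w=\int g'(u)w=0 .$$
By (i), $I$ is not a point and $g\not\equiv0$ on $I$. To reach a contradiction, it suffices to find a linear combination of $g$ and $g'$ without zeros in the interior of $I$.

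If $\alpha=k^2>0$, then $g$ and $g'$ span all solutions and $|I|\le\pi/k$. Take $\cos k(x-x_0)$, where $x_0$ is the midpoint of $I$. If $\alpha=-k^2\le0$, then $g'+kg$ is a multiple of $e^{kx}$. Either it has no zeros, or $g$ is a non-zero multiple of $e^{-kx}$. □

For necessity we may work in the $C$ case, by the remark after Theorem 3.1. Assume for now that a single $F_\lambda$ is a smooth global cusp, and let $w$, $\Sigma_j$ and $S_j$ refer to it.

*Condition (i) holds, and $\Sigma_3>0$ on the non-empty set $S_2\cap C^1$.*

For constant $v$, the function $u'$ solves the variational equation, so $d(v,c)=(\lambda f(c)-v)\int w$. The pre-images of $v$ are thus the roots of $\lambda f=v$, with the same multiplicities. As $F_\lambda$ is proper and onto, so is $f$. We choose its sign so that $f(\pm\infty)=\pm\infty$. The rest of (i) follows from Theorem 3.1 and from $S_1\ne\emptyset$.

If $u\in S_2\cap C^1$, then $u(0)$ is a triple zero of $d(F(u),\cdot)$, and it is the only zero. By (2) and (4), $\Sigma_3(u)=\partial_c^3d>0$. □

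The next claim adapts the replication argument of [MST1], Lemma 3.5. Write $\gamma=(f',f'')$.

*Let $x_i$ be finitely many points, with weights $\mu_i>0$ of sum $1$, such that $\sum\mu_i\gamma(x_i)=0$ and the $\gamma(x_i)$ span the plane. Then there are smooth $u\in S_2$, with values in the convex hull of the $x_i$, for which $\Sigma_3(u)$ is arbitrarily close to $\lambda\sum\mu_if'''(x_i)$.*

For small $p\in\mathbb R^2$, choose weights $\mu_i(p)$ of sum $1$, affine in $p$, with $\mu_i(0)=\mu_i$ and $\sum\mu_i(p)\gamma(x_i)=p$. Take the step function of period $1/n$ which equals $x_i$ during a fraction $\mu_i(p)$ of each period, and mollify it at scale $n^{-2}$. As $n\to\infty$, uniformly in $p$,
$$\Sigma_j\to\lambda\sum_i\mu_i(p)f^{(j)}(x_i)\int e^{-(j-1)\lambda p_1t}\,dt,\qquad j=1,2,3.$$
The limit of $(\Sigma_1,\Sigma_2)$ is $(p_1,p_2)$, up to positive factors in each coordinate. By Brouwer degree, for large $n$ there is a zero in any given small disc about $p=0$. □

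*If $f$ is odd, or if all the $F_\lambda$ are global cusps, then $f'''+\alpha f'\ge0$ for some $\alpha$.*

Suppose that all the $F_\lambda$ are global cusps. By (i), $f$ has a non-degenerate local maximum and a non-degenerate local minimum. So $f'$ and every $f''+\alpha f'$ take both signs. By Theorem 4.3, some $f'''+\alpha f'$ does not. It must be non-negative, because on $S_2\cap C^1$ we have
$$0<\Sigma_3=\lambda\int(f'''+\alpha f')(u)\,w^2.\tag{5}$$

Suppose instead that $f$ is odd. Take $a,b,c$ with $f'(a)<0<f'(b)$ and $f'(c)=0$. Give the points $\pm a$, $\pm b$, $\pm c$ weights proportional to $1/|f'(a)|$, $1/f'(b)$, $\epsilon$. The previous claim applies. Since $\Sigma_3>0$, letting $\epsilon\to0$ gives
$$-f'''(b)/f'(b)\le f'''(a)/|f'(a)|.$$
Choose $\alpha$ between the supremum of the left side and the infimum of the right side. Then $f'''+\alpha f'\ge0$ wherever $f'\ne0$, and hence everywhere by continuity. □

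Finally, suppose that $\alpha>0$ and that $f'''+\alpha f'$ vanishes on an interval $I$ longer than $\pi/\sqrt\alpha$. Then $\gamma(I)$ is more than half of an ellipse centred at the origin, so three of its points surround the origin. The replication claim gives a smooth $u\in S_2$ with values in $I$, contradicting (5). ∎

## 6. Examples and counter-examples

With $f(x)=x-\beta\tanh x$, the equation $F_\lambda(u)=v$ is a form of the Suzuki–Kubo equation of mean field magnetism. For sinusoidal forcing, [BG] determines the direction of its pitchfork bifurcation when $\beta<3/2$, and finds five solutions when $\beta$ is large.

**Corollary 6.1:** *Let $f(x)=x-\beta\tanh x$ and $\lambda>0$. Then $F_\lambda$ is a smooth global cusp if and only if $1<\beta\le3/2$. For $\beta>3/2$, the number of solutions of $F_\lambda(u)=v$ is unbounded as $\lambda$ and $v$ vary.*

**Proof:** Put $s=\operatorname{sech}^2x$. Then $f'=1-\beta s$, so (i) holds exactly when $\beta>1$. Also $f'''=\beta(6s^2-4s)$, and for $\beta>1$
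$$f'''+\Big(\frac{12}\beta-4\Big)f'=6\beta\Big(s-\frac1\beta\Big)^2+\frac6\beta-4 .$$
This gives (ii) when $\beta\le3/2$. When $\beta>3/2$, every $f'''+\alpha f'$ is negative at the zeros of $f'$. It is positive at $0$ if $\alpha\le0$, and near infinity if $\alpha>0$. As $f$ is odd, Theorems 5.1 and 4.3 give the result. ∎

For proper $f$ and regular critical set, having only folds makes $F$ a global fold ([MST1], Theorem 4.5). The next example shows that no such local criterion holds for cusps. Let $\beta_*=4.603\ldots$ be the minimum of $s/|\sin s|$ over $s>\pi$. It is attained at a single point $s_*\in(\pi,2\pi)$.

**Proposition 6.2:** *Let $f(x)=x+\beta\sin x$ with $\beta>1$. Then $F$ is proper and all its critical points are folds or cusps. It is a smooth global cusp if and only if $\beta<\beta_*$. For $\beta=\beta_*$, no point has more than three distinct pre-images.*

**Proof:** The function $f$ is proper and the zeros of $f'$ are simple, so $F$ is proper and $0$ is a regular value of $\Sigma_1$. Since $f'''+f'=1$, we have $\Sigma_3=\int w^2>0$ on $S_1$. By [MST1], Proposition 2.2, there are only folds and cusps. Next,
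$$f(x+L)-f(x)=L+2\beta\sin(L/2)\cos(x+L/2).$$
If $\beta<\beta_*$, this is positive for $L\ge2\pi$. Proposition 4.1 then gives $m\le3$, with equality at some constant, and Theorem 3.1 applies. If $\beta\ge\beta_*$, then $f$ has at least five zeros with multiplicity, so $m(0)\ge5$.

Let $\beta=\beta_*$, and suppose that $u$ and $u+L$ are the smallest and largest of four pre-images of $v$. The proof of Proposition 4.1 excludes $L(0)<2\pi$. By the displayed formula, $L'\le0$ whenever $L$ is near or above $2\pi$, so the periodic function $L$ is constant. The formula then forces $L=2s_*$ and $u=2\pi j-s_*$ for an integer $j$. Hence $v=2\pi j$. But $f$ takes this value only at the three points $2\pi j$ and $2\pi j\pm s_*$. ∎

**Remarks:**

1. The case $\beta=\beta_*$ shows that multiplicities cannot be omitted from Theorem 3.1.
2. For $1<\beta<\beta_*$, the line of constants is a fibre in the sense of [MST1], and it contains infinitely many critical points. So $F$ is a global cusp whose normal form cannot take fibres to the lines on which $Z$ and $x$ are constant.
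3. Theorem 4.3 applies to the quartic $x^4-4x^2-0.3x$, for which six solutions were found numerically in [MST1]. When the period and forcing are allowed to vary, this single polynomial gives arbitrarily many solutions.

## References

[AP] Ambrosetti, A. and Prodi, G., *On the inversion of some differentiable mappings with singularities between Banach spaces*, Ann. Mat. Pura Appl. 93 (1972), 231–246.

[BG] Berkolaiko, G. and Grinfeld, M., *Multiplicity of periodic solutions in bistable equations*, arXiv:cond-mat/0310735.

[BK] Burghelea, D. and Kuiper, N. H., *Hilbert manifolds*, Ann. of Math. 90 (1969), 379–417.

[BST] Burghelea, D., Saldanha, N. C. and Tomei, C., *Results on infinite dimensional topology and applications to the structure of the critical set of nonlinear Sturm–Liouville operators*, J. Differential Equations 188 (2003), 569–590.

[CD] Cafagna, V. and Donati, F., *Un résultat global de multiplicité pour un problème différentiel non linéaire du premier ordre*, C. R. Acad. Sci. Paris 300 (1985), 523–526.

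[CT] Church, P. T. and Timourian, J. G., *Global cusp maps in differential and integral equations*, Nonlinear Anal. 20 (1993), 1319–1343.

[EE] Eells, J. and Elworthy, K. D., *Open embeddings of certain Banach manifolds*, Ann. of Math. 91 (1970), 465–485.

[ET] Elworthy, K. D. and Tromba, A. J., *Differential structures and Fredholm maps on Banach manifolds*, Proc. Sympos. Pure Math. 15 (1970), 45–94.

[Kr] Krener, A. J., *A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems*, SIAM J. Control 12 (1974), 43–52.

[Ku] Kuiper, N. H., *The homotopy type of the unitary group of Hilbert space*, Topology 3 (1965), 19–30.

[La] Lawson, J. D., *Maximal subsemigroups of Lie groups that are total*, Proc. Edinburgh Math. Soc. 30 (1987), 479–501.

[Li] Lins Neto, A., *On the number of solutions of the equation $dx/dt=\sum_{j=0}^na_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$*, Invent. Math. 59 (1980), 67–76.

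[Ll] Lloyd, N. G., *A note on the number of limit cycles in certain two-dimensional systems*, J. London Math. Soc. 20 (1979), 277–286.

[McKS] McKean, H. P. and Scovel, J. C., *Geometry of some simple nonlinear differential operators*, Ann. Scuola Norm. Sup. Pisa 13 (1986), 299–346.

[Mi] Michor, P., *The division theorem on Banach spaces*, Österreich. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. II 189 (1980), 1–18.

[MST1] Malta, I., Saldanha, N. C. and Tomei, C., *Morin singularities and global geometry in a class of ordinary differential operators*, Topol. Methods Nonlinear Anal. 10 (1997), 137–169; arXiv:0710.1774.

[MST2] Malta, I., Saldanha, N. C. and Tomei, C., *Regular level sets of averages of Nemytskiĭ operators are contractible*, J. Funct. Anal. 143 (1997), 461–469.

[P] Palais, R. S., *Homotopy theory of infinite dimensional manifolds*, Topology 5 (1966), 1–16.

[Sa] Sachkov, Yu. L., *Controllability of invariant systems on Lie groups and homogeneous spaces*, J. Math. Sci. 100 (2000), 2355–2427.

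[SA] Sandqvist, A. and Andersen, K. M., *On the number of closed solutions to an equation $\dot x=f(t,x)$, where $f_{x^n}(t,x)\ge0$ ($n=1,2$, or $3$)*, J. Math. Anal. Appl. 159 (1991), 127–146.

[ST] Saldanha, N. C. and Tomei, C., *The topology of critical sets of some ordinary differential operators*, arXiv:math/0501071.
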